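\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mce}{{\mathcal E}}
\newcommand{\mcb}{{\mathcal B}}
\newcommand{\mcd}{{\mathcal D}}
\newcommand{\mcl}{{\mathcal L}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Natural}{{\mathbb N}}
\newcommand{\Integers}{{\mathbb Z}}
\newcommand{\Sphere}{{\mathbb S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\comp}{\operatorname{comp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Resonances of real potentials on cylinders]
{Sharp resonance densities for arbitrary real potentials on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
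For a compactly supported potential on a cylinder $\Real\times Y$, the resonances on each sheet have a linear density, with an upper bound determined by the length of the support. We prove that every bounded real potential attains this bound in the limit of high thresholds. Convergence holds along all thresholds if $Y$ is a circle or an interval. If $Y$ is closed and has simple spectrum it holds along a subsequence, which has density one when the geodesic flow is ergodic. On a single sheet, the density for a nonzero real potential can be zero.
\end{abstract}

\maketitle

\section{Introduction}

We prove sharp lower bounds on the number of resonances for potential scattering on cylinders. They hold for every bounded, compactly supported, real potential, with no condition of sign, smoothness, nondegeneracy or genericity.

Let $Y$ be a compact connected Riemannian manifold of positive dimension, and give $X=\Real_x\times Y_y$ the product metric. Denote the nonnegative Laplacians by $\Delta_Y$ and $\Delta=-\partial_x^2+\Delta_Y$, imposing Dirichlet or Neumann conditions on any boundary. Let $0\not\equiv V\in L^\infty_{\comp}(X)$. After a translation, we assume throughout that
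\begin{equation}\label{eq:b}
[-b,b]\ \text{is the smallest interval $I$ with}\ \supp V\subset I\times Y.
\end{equation}

The distinct eigenvalues $\nu_1^2<\nu_2^2<\cdots$ of $\Delta_Y$ are called thresholds. The resolvent $R_V(z)=(\Delta+V-z)^{-1}$ continues meromorphically to the Riemann surface $\hat Z$ of the functions $r_j(z)=(z-\nu_j^2)^{1/2}$, and its poles are the resonances. A nonphysical sheet of $\hat Z$ is specified by its labeling set, the finite set $\mce$ of those $j$ for which $\Im r_j<0$ there. Let $m(\mce)$ be the sum of the multiplicities of the $\nu_j^2$, $j\in\mce$. Christiansen \cite[Theorem 1.1]{ch04} proved that for $j_0\in\mce$ and $\alpha>0$,
\begin{multline}\label{eq:count}
\#\{\text{resonances $z$ on the sheet $\mce$}:\ |r_{j_0}(z)|<r,\ \Im r_{j_0}(z)<-\alpha\}\\
=c_{V,\mce}\,r+o_\alpha(r),\qquad\text{where}\quad 0\le c_{V,\mce}\le\frac{4b}{\pi}\,m(\mce).
\end{multline}

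For potentials independent of $y$ the upper bound is an equality, by the one-dimensional results of Zworski \cite{zw87} and Froese \cite{froese}. For a simple threshold with eigenfunction $\phi$, Christiansen \cite[Theorem 1.2]{ch04} obtained equality under the hypothesis
\begin{equation}\label{eq:nondeg}
|V(x,y)|\le C\Big|\int_Y V(x,\cdot)|\phi|^2\,d\vol_Y\Big|\quad\text{for $x$ near $\pm b$}.
\end{equation}
She also found complex potentials, $V_1(x)e^{iy}$ on $\Real\times\Sphere^1$, for which the density vanishes. In fact it then vanishes on every sheet \cite{ch23}. This leaves the question of what happens for real potentials when nothing like \eqref{eq:nondeg} is assumed.

\begin{thm}\label{thm:2d}
Let $Y$ be a circle or an interval, and let $V\in L^\infty_{\comp}(X;\Real)$ satisfy \eqref{eq:b}. Then
$$\lim_{j\to\infty}\frac{c_{V,\{j\}}}{m(\{j\})}=\frac{4b}{\pi}.$$
\end{thm}

In higher dimensions the geodesic flow of the cross section enters.

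\begin{thm}\label{thm:general}
Let $Y$ be a closed manifold of dimension at least two such that the eigenvalues of $\Delta_Y$ are simple. Let $V\in L^\infty_{\comp}(X;\Real)$ satisfy \eqref{eq:b}, and let $\epsilon>0$.
\begin{enumerate}
\item[(i)] The set of $j$ with $c_{V,\{j\}}>4b/\pi-\epsilon$ has positive lower density in $\Natural$. In particular,
$$\limsup_{j\to\infty}c_{V,\{j\}}=\frac{4b}{\pi}.$$
\item[(ii)] If the geodesic flow of $Y$ is ergodic, then for each $N\ge1$ the set of $j$ with
$$c_{V,\{j,\dots,j+N-1\}}>\frac{4b}{\pi}N-\epsilon$$
has density one.
\end{enumerate}
\end{thm}

The spectrum of $\Delta_Y$ is simple for a generic metric \cite{uhl}. In the setting of either theorem, it follows that the resonances of a real potential determine the length $2b$ of its support.

These conclusions cannot be strengthened to hold on a prescribed sheet. In particular, reality of $V$ is not a substitute for \eqref{eq:nondeg} in Christiansen's theorem.

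\begin{thm}\label{thm:example}
Let $Y$ be arbitrary, let $\nu_j^2$ be a simple eigenvalue of $\Delta_Y$, and let $b>0$ and $0\le c\le4b/\pi$. There is a $V\in L^\infty_{\comp}(X;\Real)$ satisfying \eqref{eq:b} with $c_{V,\{j\}}=c$. For $c=0$ it can be chosen so that, for each $\alpha>0$, this sheet contains only finitely many resonances with $\Im r_j<-\alpha$.
\end{thm}

The proofs of Theorems \ref{thm:2d} and \ref{thm:general} run as follows. If the density is not maximal, the determinant of a reflection matrix decays exponentially as $z\to-\infty$. In Section \ref{s:uniform} we use self-adjointness to show that the decay starts at the threshold, with constants independent of the threshold. Some evanescent wave then radiates very little into the open channels. In Section \ref{s:radiation} we continue its radiation amplitude analytically to a region where the Born approximation is valid. In Section \ref{s:proofs} we deduce that $V$ is independent of $y$ near an end of its support, and the one-dimensional theory gives a contradiction.

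Section \ref{s:exact} contains the proof of Theorem \ref{thm:example}. There we also show that, with quasi-periodic boundary conditions, every real potential has $c_{V,\{j\}}=4b/\pi$ exactly, with at most four exceptional $j$. Half-cylinders are treated in Section \ref{s:half}.

Upper bounds for resonances on cylindrical ends appear in \cite{ch02,edward}, and matrix potentials on the line are studied in \cite{nedelec}. Besides \cite{ch04}, the closest work is \cite{ch23}. It locates the resonances near high thresholds on $\Real^d\times\Sphere^1$, and shows for $d=1$ that they distinguish zero from the other smooth real potentials. It does not estimate $c_{V,\mce}$, and we know of no earlier published positive lower bound on this constant for general real $V$. On $\Real^n$, with $n\ge3$ odd, optimal growth is known for generic potentials \cite{chhi,dinhvu,cunn}, while the bound of \cite{sab} for all nonzero smooth real potentials is linear. We do not address the Euclidean problem, nor the sheets $\mce=\{1,\dots,J\}$ with $J$ large.

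\section{Preliminaries and notation}\label{s:prelim}

From now on $V$ is real. Let $\{\phi_l\}$ be an orthonormal basis of $L^2(Y)$ with $\Delta_Y\phi_l=\sigma_l^2\phi_l$ and $0\le\sigma_1\le\sigma_2\le\cdots$. Inner products are linear in the first entry, and square roots are principal.

Suppose $f$ is holomorphic and polynomially bounded in some half-plane $\Re\kappa>t_0$. Define its \emph{delay} by
$$\delta(f)=-\limsup_{t\to+\infty}t^{-1}\log|f(t)|\in[0,\infty].$$
We use the following standard facts about functions in a half-plane; see \cite[Chapters 6 and 7]{boas}.
\begin{enumerate}
\item[(a)] $\delta(fg)=\delta(f)+\delta(g)$, and $\delta(f+g)=\delta(f)$ if $\delta(g)>\delta(f)$.
\item[(b)] Along any ray $\arg\kappa=\theta$ with $|\theta|<\pi/2$, $\limsup\log|f(\kappa)|/\Re\kappa=-\delta(f)$.
\item[(c)] If $|f|\le1$ for $\Re\kappa>t_0$, then $|f(\kappa)|\le e^{-\delta(f)(\Re\kappa-t_0)}$ there.
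\item[(d)] If $f(\kappa)=\int_0^\infty e^{-\kappa r}k(r)\,dr$ converges absolutely for large $\kappa$, then $\delta(f)=\inf\supp k$.
\end{enumerate}

Fix a labeling set $\mce$. Let $E\subset L^2(Y)$ be the sum of the corresponding eigenspaces, $m=\dim E$, and $\nu=\min_{j\in\mce}\nu_j$. We use the coordinate
$$\kappa=t+i\eta,\quad t>0,\qquad z=\nu^2-\kappa^2.$$
Henceforth $R_V(z)$ denotes the resolvent on $L^2(X)$, not its continuation. Put $K=(\Delta_Y-z)^{1/2}$, with eigenvalues $\kappa_l=(\kappa^2+\sigma_l^2-\nu^2)^{1/2}$. Note that
\begin{equation}\label{eq:roots}
\Re\kappa_l\ \text{is a nondecreasing function of $\sigma_l^2$},\qquad \Re\kappa_l\,\Im\kappa_l=t\eta.
\end{equation}
On $E$ the operator $K$ is holomorphic for $t>0$, and $K=\kappa+O(|\kappa|^{-1})$.

Define $e_\pm(\kappa):E\to L^2(X)$ and, for $\sigma,\sigma'\in\{+,-\}$, $\rho_{\sigma\sigma'}(\kappa):E\to E$ by
$$e_\pm(\kappa)\phi=1_{[-b,b]}(x)\,e^{(\pm x-b)K}\phi,\qquad
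\rho_{\sigma\sigma'}(\kappa)=e_\sigma(\bar\kappa)^*\,T_V(z)\,e_{\sigma'}(\kappa),$$
where $T_V=V-VR_VV$. Up to normalization, $\rho_{++}$ and $\rho_{--}$ are the reflection matrices at the two ends of the support. By self-adjointness, each $\rho_{\sigma\sigma'}$ is holomorphic and bounded for $t>(\nu^2+\|V\|_\infty)^{1/2}+1$. It is also holomorphic for $\eta\ne0$, with
\begin{equation}\label{eq:apriori}
\|\rho_{\sigma\sigma'}(\kappa)\|\le C\Big(1+\frac1{t|\eta|}\Big),
\end{equation}
where $C$ depends only on $b$ and $\|V\|_\infty$.

Let $\Lambda=\frac12K^{-1}e^{2bK}|_E$. On $[-b,b]\times Y$, the continuation of $R_0$ to the sheet $\mce$ equals
$R_0(z)-e_+(\kappa)\Lambda e_-(\bar\kappa)^*-e_-(\kappa)\Lambda e_+(\bar\kappa)^*$.
Apart from finitely many points, the resonances with $t>\alpha$ are therefore the zeros of
\begin{equation}\label{eq:F}
F(\kappa)=\det\begin{pmatrix}I-\Lambda\rho_{-+}&-\Lambda\rho_{--}\\-\Lambda\rho_{++}&I-\Lambda\rho_{+-}\end{pmatrix}.
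\end{equation}
This is the function $\det(I+B)$ of \cite[Section 3]{ch04}. The proof of \eqref{eq:count} given there, through \cite[Theorem 2.1]{ch04}, identifies the constant as
\begin{equation}\label{eq:type}
\pi c_{V,\mce}=\limsup_{t\to+\infty}t^{-1}\log|F(t)|.
\end{equation}
Set $\delta_\pm(\mce)=\delta(\det\rho_{\pm\pm})$. Reflection in $x$ exchanges $\delta_+$ and $\delta_-$, so we usually discuss only the first.

\begin{lemma}\label{l:delay}
If $\delta_+(\mce)+\delta_-(\mce)<b$, then $\pi c_{V,\mce}=4bm-\delta_+(\mce)-\delta_-(\mce)$.
\end{lemma}

\begin{proof}
For large real $\kappa=t$, the real part of $e^{-tx/2}(\Delta+V-z)e^{tx/2}$ is at least $3t^2/4-\nu^2-\|V\|_\infty\ge1$. This gives the Combes--Thomas bound
\begin{equation}\label{eq:CT}
\|e^{-t(x-b)/2}(I-R_VV)e_+(t)\|\le C.
\end{equation}
Hence $\rho_{-+}(t)=O(e^{-bt})$, and likewise $\rho_{+-}(t)=O(e^{-bt})$. Consequently
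$$(\det\Lambda)^{-2}F(t)=(-1)^m\det\rho_{++}(t)\det\rho_{--}(t)+O(e^{-bt}).$$
Now use (a) and \eqref{eq:type}.
\end{proof}

\begin{lemma}\label{l:separable}
If, for some $\beta>0$, $V$ is independent of $y$ for $x>b-\beta$, then $\delta_+(\mce)=0$ for every $\mce$.
\end{lemma}

\begin{proof}
Let $V'=1_{x>b-\beta}V$. We have
$$T_V-T_{V'}=(I-V'R_{V'})(V-V')(I-R_VV).$$
By \eqref{eq:CT}, applied to both potentials, their matrices $\rho_{++}(t)$ differ by $O(e^{-\beta t})$. The matrix for $V'$ is diagonal. Its entries are normalized one-dimensional reflection coefficients of a potential whose support has right endpoint $b$. These have delay zero, by \cite{zw87,froese} or \cite[Lemma 4.2]{ch04}. The lemma follows from (a).
\end{proof}

\section{A bound uniform in the threshold}\label{s:uniform}

In this section and the next we write $\rho=\rho_{++}$ and fix $0<\epsilon\le1$. The positive constants $C$ and $c$ may change from line to line. They depend only on $b$, $\|V\|_\infty$, $m$ and $\epsilon$, and never on $\nu$.

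Fact (c) cannot be applied to $\det\rho$ in a fixed half-plane, because the continuous spectrum produces a cut along the real axis, of length about $\nu$. We remove the cut by using the sign of $\Im\rho$.

\begin{lemma}\label{l:sign}
There is a $C_0>0$, depending only on $b$ and $\|V\|_\infty$, such that for $t\ge1/2$, $\eta>0$, $\phi\in E$ and $u=R_V(z)Ve_+(\kappa)\phi$,
$$t\eta\|u\|^2\le\Im\langle\rho(\kappa)\phi,\phi\rangle+C_0\eta\|\phi\|^2.$$
\end{lemma}

\begin{proof}
By \eqref{eq:roots}, the eigenvalues of $K|_E$ satisfy $|\Im\kappa_l|\le\eta$. Thus $\|e_+(\kappa)-e_+(\bar\kappa)\|\le C\eta$, and
$$\langle\rho\phi,\phi\rangle=\langle Ve_+(\kappa)\phi,e_+(\kappa)\phi\rangle-\langle u,(\Delta+V-z)u\rangle+O\big(\eta\|\phi\|^2+\eta\|u\|\|\phi\|\big).$$
The first two terms together have imaginary part $2t\eta\|u\|^2$. Finally, $C\eta\|u\|\|\phi\|\le t\eta\|u\|^2+C^2\eta\|\phi\|^2$.
\end{proof}

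The next proof adapts the exponential representation of Herglotz functions \cite{ardo}.

\begin{prop}\label{p:uniform}
If $\delta_+(\mce)\ge\epsilon$, then
$$|\det\rho(\kappa)|\le C\big(|\kappa|^2/\eta\big)^Ce^{-\epsilon t}\qquad\text{for }t>1,\ \eta>0.$$
\end{prop}

\begin{proof}
Let $0<\beta\le1$. By Lemma \ref{l:sign}, $\rho+i\beta$ has positive definite imaginary part in the half-strip $t>1/2$, $0<\eta<\beta/C_0$. There $\ell_\beta=\tr\log(\rho+i\beta)$ is holomorphic and $0<\Im\ell_\beta<m\pi$. Let $\theta_\beta(r)\in[0,m\pi]$ be the boundary value of $\Im\ell_\beta$, which exists for almost every $r>1/2$. For $t>1/2$ and $\eta>0$ set
$$h_\beta(\kappa)=\frac1\pi\int_{1/2}^\infty\Big(\frac1{r-\kappa}-\frac1{r+\kappa}\Big)\theta_\beta(r)\,dr.$$
Splitting the integral at $r=2|\kappa|$ gives
\begin{equation}\label{eq:h}
|h_\beta(\kappa)|\le C\log(2|\kappa|/\eta).
\end{equation}
Near each point of $(1/2,\infty)$, the harmonic function $\Im(\ell_\beta-h_\beta)$ is bounded and has boundary value zero almost everywhere. By Schwarz reflection,
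$$g_\beta=e^{-h_\beta}\det(\rho+i\beta)$$
extends from $\eta>0$ to a holomorphic function on the half-plane $t>1/2$, with $g_\beta(\bar\kappa)=\overline{g_\beta(\kappa)}$.

By \eqref{eq:apriori} and \eqref{eq:h}, $|g_\beta|\le C(|\kappa|/|\eta|)^p$ for an integer $p$ depending only on $m$. For $t_1\ge1$, apply the maximum principle to $((\kappa-t_1)^2-1/16)^pg_\beta$ on the square $|t-t_1|\le1/4$, $|\eta|\le1/4$. It follows that
$$|g_\beta(\kappa)|\le C|\kappa|^p\quad\text{for }t\ge1,$$
uniformly in $\beta$ and $\nu$.

By Montel's theorem, $g_\beta\to g$ and $h_\beta\to h$ along some sequence $\beta\to0$. The limits satisfy the same bounds, and $g=e^{-h}\det\rho$ for $t>1$, $\eta>0$. Since $h$ is bounded on the ray $\arg\kappa=\pi/4$, fact (b) gives $\delta(g)\ge\epsilon$. By (c), $|g(\kappa)|\le C|\kappa|^pe^{-\epsilon t}$ for $t>1$. Together with \eqref{eq:h}, this proves the proposition.
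\end{proof}

\section{Radiation into the open channels}\label{s:radiation}

We now turn a positive delay into a condition that is linear in $V$. Write
$$V_s=V(b-s,\cdot)\in L^\infty(Y),\qquad D=\nu-\sqrt{\Delta_Y},$$
and fix $\chi\in C_c^\infty((1,4);[0,1])$ with $\chi(2)=1$.

\begin{prop}\label{p:born}
There are $C,\gamma>0$, depending only on $b$, $\|V\|_\infty$, $m$ and $\epsilon$, with the following property. Let $\mce$ run through a sequence of labeling sets with
$$m(\mce)=m,\qquad\delta_+(\mce)\ge\epsilon,\qquad\nu\to\infty,\qquad\max_{j\in\mce}\nu_j-\nu\to0.$$
Then for any real $n,v>0$ one can choose unit vectors $\phi\in E$ so that, along the sequence,
\begin{equation}\label{eq:born}
\limsup\Big\|\int_0^{2b}\chi(D/n)\,e^{-vsD/n}\,V_s\phi\,ds\Big\|_{L^2(Y)}\le Ce^{-\gamma v}.
\end{equation}
\end{prop}

\begin{proof}
Put $L=(2n\nu)^{1/2}$. This tends to infinity, and we always take it large. Define spectral projections on $L^2(Y)$ by
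$$P=1_{[L^2,\infty)}(\nu^2-\Delta_Y),\qquad Q=1_{[L^2,4L^2]}(\nu^2-\Delta_Y).$$
For a linear map $B:E\to L^2(Y)$, let $s_{\min}(B)$ be its least singular value, and let $\vol B=\|\wedge^mB\|$ be the product of its singular values. Then
\begin{equation}\label{eq:vol}
s_{\min}(B)^m\le\vol B\le s_{\min}(B)\|B\|^{m-1}.
\end{equation}
If $B$ is holomorphic in a parameter, $\log\vol B$ is subharmonic.

\smallskip
\noindent\emph{Step 1: the transmitted wave is small.}
For $\eta>0$ and $u$ as in Lemma \ref{l:sign}, set
$$\Psi(\kappa)\phi=Pu(-b,\cdot).$$
This is holomorphic in $\kappa$. For $x\le-b$ we have $u=e^{(x+b)K}u(-b,\cdot)$. Integrating over this region and using \eqref{eq:roots},
$$t\eta\|u\|^2\ge\frac12\sum_l\Im\kappa_l\,|\langle u(-b,\cdot),\phi_l\rangle|^2.$$
If $t\le L/2$ and $P\phi_l=\phi_l$, then $(\Im\kappa_l)^2\ge L^2-t^2\ge4$. So for $1/2\le t\le L/2$,
\begin{equation}\label{eq:flux}
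\|\Psi\phi\|^2\le\Im\langle\rho\phi,\phi\rangle+C_0\eta\|\phi\|^2.
\end{equation}

Let $\eta_0=e^{-c_0L}$, and consider the square
$$S=\{L/4\le t\le L/2,\ \eta_0\le\eta\le\eta_0+L/4\}.$$
By Proposition \ref{p:uniform}, if $c_0$ is a small enough constant, then $|\det\rho|\le\eta_0^m$ on the bottom side of $S$.

Put $M=\rho+i(C_0L+1)$. On $S$ we have $\Im M\ge1$, so $\|M^{-1}\|\le1$ and $\|\rho M^{-1}\|\le CL$. For unit $\phi$, \eqref{eq:flux} gives
$$\|\Psi M^{-1}\phi\|^2\le\|\rho M^{-1}\phi\|+C_0\eta.$$
Thus $\|\Psi M^{-1}\|^2\le CL$ on $S$. On the bottom side $s_{\min}(\rho M^{-1})\le\eta_0$, and therefore $\vol(\Psi M^{-1})\le L^C\eta_0^{1/2}$ there.

Seen from the points of
$$S'=\{5L/16\le t\le7L/16,\ 1\le\eta\le L/8\},$$
the bottom side has harmonic measure in $S$ bounded below by a positive absolute constant. Hence $\vol(\Psi M^{-1})\le e^{-cL}$ on $S'$. By \eqref{eq:apriori}, $\|M\|\le CL$ on $S'$. We conclude that
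\begin{equation}\label{eq:step1}
s_{\min}(\Psi(\kappa))\le e^{-cL}\qquad\text{for }\kappa\in S'.
\end{equation}

\smallskip
\noindent\emph{Step 2: an amplitude with no cut.}
We use a Green's function of the kind introduced by Faddeev \cite{faddeev}; see also \cite{syuh}. Take a new coordinate $\mu$, with $\Re\mu>0$ and $\kappa=(\mu^2+4L^2)^{1/2}$. Then $\kappa_l$ is holomorphic in $\mu$ whenever $\nu^2-\sigma_l^2\le4L^2$. Let $G(\mu)$ act on $L^2([-b,b]\times Y)$, diagonally with respect to the $\phi_l$, with kernels
$$G_l(x,x')=\begin{cases}e^{-\kappa_l|x-x'|}/(2\kappa_l),&\text{if }P\phi_l=0,\\[2pt]
-1_{x>x'}\sinh(\kappa_l(x-x'))/\kappa_l,&\text{if }P\phi_l=\phi_l.\end{cases}$$
The second kernel is entire in $\kappa_l^2$, so $G$ is holomorphic for $\Re\mu>0$.

Let $\tau=\Re(\mu^2+3L^2)^{1/2}\ge\Re\mu$. By \eqref{eq:roots}, $\Re\kappa_l\ge\tau$ in the first case above, and $\Re\kappa_l\le\tau$ in the second. It follows that
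$$e^{-\tau(x-x')}|G_l(x,x')|\le2/\tau.$$
In the second case, with $d=x-x'>0$, this comes from $|\sinh\kappa_ld|\le e^{\tau d}$ if $|\kappa_l|\ge\tau/2$, and from $|\sinh(\kappa_ld)/\kappa_l|\le de^{\tau d/2}$ otherwise.

Give $L^2([-b,b]\times Y)$ the norm $\|e^{\tau(b-x)}f\|_{L^2}$. Then $\|G\|\le4b/\tau$. Moreover, $e_+$ and the map $f\mapsto\int_{-b}^be^{(b-x)K}Qf\,dx$ have norm at most $\sqrt{2b}$. For $\Re\mu\ge\mu_0:=8b\|V\|_\infty+1$ we can therefore define the holomorphic function
$$A(\mu)=\int_{-b}^be^{(b-x)K}QV(I+GV)^{-1}e_+\,dx:\ E\to L^2(Y).$$
In this half-plane it satisfies
\begin{equation}\label{eq:A}
\|A(\mu)\|\le C,\qquad\Big\|A(\mu)-\int_0^{2b}e^{sK}QV_se^{-sK}\big|_E\,ds\Big\|\le\frac{C}{\Re\mu}.
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison of $A$ and $\Psi$.}
Fix a compact interval $I\subset(0,2)$ of positive length on which $5/16<(4-\xi^2)^{1/2}<7/16$. Let $\mu=\mu_0+iL\xi$ with $\xi\in I$. Then $t=L(4-\xi^2)^{1/2}+o(1)$ and $\eta=\mu_0L\xi/t\in[1,C]$, so $\kappa\in S'$. Also $\tau\le C$, because $\xi^2>7/2$.

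On $[-b,b]\times Y$ let $\psi=e_+\phi-u$. Then $u=R_0(z)V\psi$, and so
\begin{equation}\label{eq:Psi}
\Psi\phi=\tfrac12K^{-1}\int_{-b}^be^{-(x+b)K}PV\psi\,dx.
\end{equation}
The kernel of $R_0-G$ is $\frac12K^{-1}e^{(x-x')K}P$. Hence
$$(I+GV)\psi=e_+\phi-e^{(x+b)K}\Psi\phi.$$
Since $\tau\le C$, this shows that $(I+GV)^{-1}e_+\phi=\psi+O(\|\Psi\phi\|)$. By \eqref{eq:Psi},
$$A\phi=2Ke^{2bK}Q\Psi\phi+O(\|\Psi\phi\|).$$
Thus $\|A\phi\|\le CL\|\Psi\phi\|$. By \eqref{eq:step1}, \eqref{eq:vol} and \eqref{eq:A},
$$\vol A(\mu)\le e^{-cL}\qquad\text{for }\mu\in\mu_0+iLI.$$

\smallskip
\noindent\emph{Step 4: the Born approximation.}
The function $\log\vol A$ is subharmonic and bounded above by $C$ in $\Re\mu>\mu_0$. Seen from the real point $\mu=L^2/(2v)$, the segment $\mu_0+iLI$ has harmonic measure $(2|I|v/\pi+o(1))/L$. For large $L$ we get $\vol A\le Ce^{-cv}$ at this point. By \eqref{eq:vol} there is a unit $\phi\in E$ with $\|A\phi\|\le Ce^{-\gamma v}$.

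At this point $\kappa=n\nu/v+O(1)$, and $\kappa-K=(\kappa+K)^{-1}D(2\nu-D)$. Therefore
$$\kappa-K=vD/n+o(1)\ \text{on the range of }Q,\qquad\kappa-K=o(1)\ \text{on }E.$$
Also $\chi(D/n)Q=\chi(D/n)$ for large $\nu$. Applying $\chi(D/n)$ to $A\phi$ and using \eqref{eq:A} gives \eqref{eq:born}.
\end{proof}

It is essential below that $\gamma$ does not depend on $n$.

\section{Proofs of Theorems \ref{thm:2d} and \ref{thm:general}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
First let $Y$ be a circle, which by scaling we take to be $\Real/2\pi\Integers$. By Lemma \ref{l:delay} and symmetry, it suffices to prove that $\delta_+(\{j\})\to0$. Suppose instead that $\delta_+(\{j\})\ge\epsilon$ for infinitely many $j$. Here $\nu$ is an integer and $E$ is spanned by $e^{\pm i\nu y}$. Write
$$V_s=\sum_k a_k(s)e^{iky},\qquad\hat a_k(v)=\int_0^{2b}e^{-2vs}a_k(s)\,ds.$$

Fix $k\ge1$ and $v>0$, and apply Proposition \ref{p:born} with $n=k/2$. Let $\alpha_\pm$ be the coefficients of $\phi$ in the normalized basis of exponentials. The components of the vector in \eqref{eq:born} at the frequencies $\pm(\nu-k)$ are
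$$\alpha_\pm\hat a_{\mp k}(v)+\alpha_\mp\hat a_{\pm(2\nu-k)}(v).$$
The second term tends to zero as $\nu\to\infty$. Since $V$ is real, $|\hat a_{-k}(v)|=|\hat a_k(v)|$. Thus $|\hat a_k(v)|\le Ce^{-\gamma v}$ for all $v>0$.

By (d), $a_k=0$ on $(0,\gamma/2)$ for every $k\ne0$. So $V$ is independent of $y$ for $x>b-\gamma/2$. Lemma \ref{l:separable} now gives $\delta_+(\{j\})=0$ for all $j$, a contradiction.

If $Y=[0,\pi]$, extend $V$ to an even function on the circle. The resulting operator is the direct sum of the Dirichlet and Neumann operators. For each positive threshold, their two densities add up to the density for the circle. The sum tends to $8b/\pi$, and each term is at most $4b/\pi$ by \eqref{eq:count}. So each tends to $4b/\pi$.
\end{proof}

For the rest of this section $Y$ is as in Theorem \ref{thm:general}, so that $\sigma_j=\nu_j$. Let $\Phi^r$ be the geodesic flow on $S^*Y$, let $d\lambda$ be the normalized Liouville measure, and put $D_j=\nu_j-\sqrt{\Delta_Y}$. We regard functions on $Y$ as functions on $S^*Y$. If $0\le w\le1$ is flow invariant, define a self-adjoint operator $\mcd$ on $L^2(w\,d\lambda)$ by $e^{ir\mcd}a=a\circ\Phi^{-r}$.

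The following lemma is a form of Zelditch's relation \cite{zelditch} between transition amplitudes and spectral measures of the geodesic flow.

\begin{lemma}\label{l:average}
Let $\mcb\subset\Natural$, and let $\psi_j\in\operatorname{span}(\phi_j,\dots,\phi_{j+N-1})$, $j\in\mcb$, be orthonormal with $\|D_j\psi_j\|\to0$. Any sequence $J\to\infty$ has a subsequence for which there is an invariant function $w$, $0\le w\le1$, such that
$$\frac1J\#\{j\in\mcb:j\le J\}\to\int w\,d\lambda$$
and, for all $f\in C_c^\infty(\Real)$ and $q,q'\in L^\infty(Y)$,
\begin{equation}\label{eq:average}
\frac1J\sum_{j\in\mcb,\,j\le J}\langle f(D_j)q\psi_j,q'\psi_j\rangle\to\langle f(\mcd)q,q'\rangle_{L^2(w\,d\lambda)}.
\end{equation}
\end{lemma}

\begin{proof}
On pseudodifferential operators $B$ of order zero, consider the positive functionals $J^{-1}\sum_{j\in\mcb,\,j\le J}\langle B\psi_j,\psi_j\rangle$. They are dominated by $J^{-1}\sum_{l<J+N}\langle B\phi_l,\phi_l\rangle$. By the local Weyl law, the latter converges to the Liouville average of the principal symbol; see \cite[Chapter 15]{zwbook}. A subsequence of our functionals thus converges to integration of the symbol against a measure $w\,d\lambda$ with $0\le w\le1$. Egorov's theorem and $\|D_j\psi_j\|\to0$ show that $w$ is invariant.

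For fixed $r$,
$$\langle e^{irD_j}q\psi_j,q'\psi_j\rangle=\langle\overline{q'}e^{-ir\sqrt{\Delta_Y}}qe^{ir\sqrt{\Delta_Y}}\psi_j,\psi_j\rangle+o(1).$$
For smooth $q$ and $q'$, Egorov's theorem gives \eqref{eq:average} with $f(\xi)=e^{ir\xi}$. We have $\sum_{l<J+N}|\phi_l(y)|^2\le CJ$, by the pointwise Weyl law \cite{hormander}. Both sides of \eqref{eq:average} are therefore bounded by $C\|q\|_{L^2}\|q'\|_{L^2}$, and the limit extends to bounded $q$ and $q'$. Fourier inversion gives the result for $f\in C_c^\infty(\Real)$.
\end{proof}

\begin{lemma}\label{l:invariant}
Let $0\le w\le1$ be invariant, and suppose that for all $n,v>0$,
\begin{equation}\label{eq:limit}
\Big\|\int_0^{2b}\chi(\mcd/n)e^{-vs\mcd/n}V_s\,ds\Big\|_{L^2(w\,d\lambda)}\le Ce^{-\gamma v}.
\end{equation}
Then for almost every $s\in(0,\gamma/4)$ we have $V_s\circ\Phi^r=V_s$ in $L^2(w\,d\lambda)$ for all $r$.
\end{lemma}

\begin{proof}
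Fix $n$. On its spectral subspace for $[1,4]$, represent $\mcd/n$ as multiplication by a function $\theta(p)\in[1,4]$ on a space $L^2(dp)$. Let $h(s,p)$ represent $\chi(\mcd/n)V_s$. The integral in \eqref{eq:limit} is the Laplace transform, in $r$, of
$$k(r,p)=h(r/\theta(p),p)/\theta(p).$$
Pairing with vectors in $L^2(dp)$ and using (d), we find that $k=0$ for $r<\gamma$. Hence $\chi(\mcd/n)V_s=0$ for almost every $s<\gamma/4$.

Let $n$ range over the positive rationals. For almost every $s<\gamma/4$, the spectral measure of $V_s$ then vanishes on $(0,\infty)$. This measure is even, because $V_s$ is real. So it is concentrated at zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $\epsilon<\min(1,b/2)$. Let
$$\mcb_\pm=\{j:\ \delta_\pm(\{j,\dots,j+N-1\})\ge\epsilon\},$$
with $N=1$ in part (i). By Lemma \ref{l:delay}, the desired inequality holds for every $j\notin\mcb_+\cup\mcb_-$.

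\smallskip
\noindent\emph{Part (i).}
Suppose that $\mcb_+\cup\mcb_-$ has density one along some sequence $J\to\infty$. Apply Lemma \ref{l:average}, with $\psi_j=\phi_j$ and a common subsequence, to $\mcb_+$ and to $\mcb_-\setminus\mcb_+$. By the local Weyl law, the resulting functions satisfy $w_++w_-=1$.

Suppose $w_+\ne0$. Since $\dim E=1$, \eqref{eq:born} holds along $\mcb_+$ with $\phi=\phi_j$, for every $n$ and $v$. Write the squared norm there as a double integral in $s,s'$ and average over $j$. By \eqref{eq:average} and dominated convergence, we obtain \eqref{eq:limit} with $w=w_+$. By Lemma \ref{l:separable}, $V_s$ is nonconstant for a set of $s<\gamma/4$ of positive measure. Lemma \ref{l:invariant} thus provides a nonconstant real $q_+\in L^\infty(Y)$ such that, for each $r$,
$$q_+\circ\Phi^r=q_+\quad\text{almost everywhere on }\{w_+>0\}.$$
If $w_+=0$, any nonconstant real $q_+$ has this property. Choose $q_-$ for $w_-$ in the same way.

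Since $w_++w_-=1$, the product $(q_+\circ\Phi^r-q_+)(q_-\circ\Phi^r-q_-)$ vanishes almost everywhere on $\Real\times S^*Y$. Each map $\exp_y$ is onto and takes null sets to null sets. Therefore
$$\big(q_+(y')-q_+(y)\big)\big(q_-(y')-q_-(y)\big)=0\quad\text{for almost every }(y,y')\in Y\times Y.$$
So any two points in the essential range of $(q_+,q_-)$ have a coordinate in common. A subset of $\Real^2$ with this property lies in a horizontal or a vertical line. One of $q_\pm$ is then constant, a contradiction.

\smallskip
\noindent\emph{Part (ii).}
By symmetry it suffices to show that $\mcb_+$ has density zero. Suppose it does not. Since $\dim Y\ge2$, Weyl's law gives
$$\sum_{j\le J}(\nu_{j+N-1}-\nu_j)\le N\nu_{J+N}=o(J).$$
Thus $\nu_{j+N-1}-\nu_j\to0$ outside a set of density zero. Remove that set from $\mcb_+$, and restrict to a suitable residue class modulo $N$. We obtain a set $\mcb$ that has density $d>0$ along some sequence $J\to\infty$, and for which the spaces $E$ are mutually orthogonal.

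Fix $n$ and $v$, and apply Lemma \ref{l:average} to the vectors given by Proposition \ref{p:born}. These vectors may depend on $n$ and $v$, but ergodicity forces $w\equiv d$ in every case. As before, we obtain \eqref{eq:limit} with $w=d$, for all $n$ and $v$. By Lemma \ref{l:invariant} and ergodicity, $V_s$ is constant for almost every $s<\gamma/4$. Then $\mcb_+$ is empty by Lemma \ref{l:separable}, a contradiction.
\end{proof}

\section{A counterexample and an exact value of $c_{V,\mce}$}\label{s:exact}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $\mce=\{j\}$, and let $\phi$ be a real unit vector in $E$. Choose a real $q$ with $\|q\|_{L^\infty(Y)}=1$ and $\int q\phi^2=0$. We look for
$$V(x,y)=1_{[-b,b]}(x)\big(W(x)+\beta q(y)\big),$$
with $W$ real and $\beta>0$ small. As $q$ is nonconstant, \eqref{eq:b} holds for every $W$.

For large real $\kappa$ and $d=|x-x'|$, the kernel of $R_0(z)$ is
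$$\frac12K^{-1}e^{-dK}=\frac12\int_d^\infty e^{-\kappa r}J_0\Big(\sqrt{(\Delta_Y-\nu^2)(r^2-d^2)}\Big)\,dr.$$
The Bessel function here defines a real operator on $L^2(Y)$ of norm at most $e^{\nu r}$. Insert this into $T_V=\sum_{p\ge1}V(-R_0V)^{p-1}$. We get
$$\rho_{\sigma\sigma'}(\kappa)=\int_{-b}^bW(x)e^{\kappa(\sigma x+\sigma'x-2b)}\,dx+\int_0^\infty e^{-2\kappa s}k_{\sigma\sigma'}(s;V)\,ds.$$
Here $k_{\sigma\sigma'}(s;V)$ is a sum over $p\ge2$ of real $p$-linear forms in $V\in L^\infty([-b,b]\times Y)$. The $p$th form involves the convolution in $r$ of $p-1$ kernels, so its norm is at most $C^pe^{2\nu s}s^{p-2}/(p-2)!$.

The functions $k_{+-}$ and $k_{-+}$ vanish for $s<b$, because
$$(b-x_1)+\sum_{i<p}|x_i-x_{i+1}|+(x_p+b)\ge2b.$$
Hence $\Lambda\rho_{\pm\mp}=O(|\kappa|^{-1})$ in a right half-plane.

Let $s_0=b-\pi c/4\in[0,b]$. Consider the equations
$$W(\pm(b-s))=\beta^21_{s>s_0}-k_{\pm\pm}(s;V),\qquad0<s<b.$$
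On the ball $\|W\|_\infty\le\beta$, the right side is $O(\beta^2)$ and has Lipschitz constant $O(\beta)$. For small $\beta$ there is thus a real solution. With this choice, $\rho_{\pm\pm}=\int_0^\infty e^{-2\kappa s}f_\pm(s)\,ds$, where $f_\pm=\beta^21_{s>s_0}$ on $(0,b)$. By \eqref{eq:F},
$$F=1+O(|\kappa|^{-1})-\Lambda^2\rho_{++}\rho_{--}$$
in a right half-plane.

If $c>0$, then $\delta(\rho_{\pm\pm})=2s_0$ by (d). So \eqref{eq:type} gives $\pi c_{V,\{j\}}=4(b-s_0)=\pi c$.

If $c=0$, then $\Lambda\rho_{\pm\pm}=O(|\kappa|^{-1})$, and $F\to1$ as $|\kappa|\to\infty$ in a right half-plane. By \eqref{eq:apriori}, the same is true in each strip $\alpha\le t\le t_1$. The resonances with $t>\alpha$ therefore lie in a compact subset of $\hat Z$, and are finite in number.
\end{proof}

We next consider potentials on $\Real^2$ that are $2\pi$-periodic in $y$, at a fixed quasi-momentum $a$ with $2a\notin\Integers$. This means taking $Y=\Real/2\pi\Integers$ and replacing $\Delta_Y$ by $(D_y+a)^2$, where $D_y=-i\partial_y$. The thresholds $(k+a)^2$, $k\in\Integers$, are simple. The proof of \eqref{eq:count} and the contents of Section \ref{s:prelim} carry over unchanged. Here a convexity argument determines the density exactly.

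\begin{thm}\label{thm:flux}
In this setting, let $V\in L^\infty_{\comp}(X;\Real)$ satisfy \eqref{eq:b}. Then $c_{V,\{j\}}=4b/\pi$ for all but at most four values of $j$.
\end{thm}

\begin{proof}
By Lemma \ref{l:delay} and symmetry, it suffices to show that $\delta_+(\{j\})>0$ for at most two $j$. Use the measure $dy/2\pi$. For real $\xi$ in a compact set and large real $t$, let
$$\mcl_\xi=-\partial_x^2+D_y^2+2\xi D_y+t^2+V>0,\qquad g=Ve^{t(x-b)},$$
$$f_t(\xi)=\int_XVe^{2t(x-b)}-\langle\mcl_\xi^{-1}g,g\rangle.$$
Conjugation by $e^{iky}$ shows that $\rho_{++}(t)=f_t(k+a)$ for the threshold $(k+a)^2$. With $u=\mcl_\xi^{-1}g$, differentiation gives
$$f_t''(\xi)=-8\|\mcl_\xi^{-1/2}D_yu\|^2.$$

Suppose that three thresholds have $\delta_+>4\epsilon>0$. Then $f_t=O(e^{-4\epsilon t})$ at three fixed points. So $f_t''(\xi)=O(e^{-4\epsilon t})$ at some point $\xi=\xi(t)$ between them, and we use this $\xi$ from now on. Ellipticity gives $\|\mcl_\xi^{1/2}D_yu\|=O(1)$. By the Cauchy--Schwarz inequality, $\|D_yu\|=O(e^{-\epsilon t})$.

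Write $u=\sum u_k(x)e^{iky}$ and $V=\sum U_k(x)e^{iky}$. For each $k$,
\begin{equation}\label{eq:modes}
(-\partial_x^2+k^2+2\xi k+t^2)u_k=U_k\,(e^{t(x-b)}-u_0)+O_{L^2}(e^{-\epsilon t}).
\end{equation}
The case $k=0$ shows that $e^{t(x-b)}-u_0=\psi_0+O_{L^2}(e^{-\epsilon t})$, where
$$\psi_0=e^{t(x-b)}-(-\partial_x^2+t^2+U_0)^{-1}U_0e^{t(x-b)}.$$
The one-dimensional Born series gives $\psi_0=e^{t(x-b)}(1+O(1/t))$, $\psi_0'/\psi_0=O(t)$ and $\psi_0''/\psi_0=O(t^2)$, uniformly on compact sets.

For $k\ne0$, integrate \eqref{eq:modes} against $\zeta/\psi_0$, where $\zeta\in C_c^\infty((b-\epsilon/2,b))$. Since $\|u_k\|=O(e^{-\epsilon t})$, we obtain $\int U_k\zeta\,dx=O(t^2e^{-\epsilon t/2})$. Letting $t\to\infty$ shows that $V$ is independent of $y$ for $x>b-\epsilon/2$. This contradicts Lemma \ref{l:separable}.
\end{proof}

\section{Results for half-cylinders}\label{s:half}

Finally, let $X=[0,\infty)\times Y$, with the Dirichlet or Neumann condition at $x=0$. Let $0\not\equiv V\in L^\infty_{\comp}(X;\Real)$, and let $b$ be the least number with $\supp V\subset[0,b]\times Y$. By \cite[Theorem 5.1]{ch04}, the asymptotic formula \eqref{eq:count} holds with $c_{V,\mce}\le2b\,m(\mce)/\pi$.

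\begin{thm}
For such $X$ and $V$, the conclusions of Theorems \ref{thm:2d} and \ref{thm:general} hold under the same hypotheses on $Y$, with $4b/\pi$ replaced by $2b/\pi$.
\end{thm}

\begin{proof}
Let $\tilde V$ be the even extension of $V$ to $\Real\times Y$. It satisfies \eqref{eq:b}. The operator $\Delta+\tilde V$ is the direct sum of the Dirichlet and Neumann operators on the half-cylinder, so their densities add up to $c_{\tilde V,\mce}$. Each is at most $2b\,m(\mce)/\pi$. Hence, for either boundary condition,
$$0\le\frac{2b}{\pi}m(\mce)-c_{V,\mce}\le\frac{4b}{\pi}m(\mce)-c_{\tilde V,\mce}.$$
Now apply Theorems \ref{thm:2d} and \ref{thm:general} to $\tilde V$.
\end{proof}

\end{document}
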